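# A short proof of the 2-Calabi–Yau realization of finite-type cluster algebras with universal coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nájera Chávez realized the skew-symmetric finite-type cluster algebras with universal coefficients by completed orbit categories of Gorenstein projective modules over Nakajima categories. We give a short proof of his theorem for all invariant admissible configurations. One inequality between heights in the repetition quiver yields both the Frobenius structure and the absence of loops and 2-cycles. A dimension count then gives the initial seed. No dg categories are used.

## 1. The theorem

Let $k$ be an algebraically closed field. All categories and functors are $k$-linear. Let $Q$ be an orientation of a connected Dynkin diagram $\Delta$ of type $A$, $D$ or $E$. Put $\mathcal D=D^b(\operatorname{mod}kQ)$, with suspension $\Sigma$ and Auslander–Reiten translation $\tau$, and put $F=\Sigma\tau^{-1}$. Following Happel [H], we identify the indecomposables of $\mathcal D$ with the vertices of the repetition quiver $\mathbb ZQ$.

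A set $C\subseteq\mathbb ZQ_0$ is *admissible* if every vertex has a nonzero morphism in $\mathcal D$ to some $c\in C$. For each $c\in C$, add to $\mathbb ZQ$ a *frozen vertex* $P_c$ and arrows
$$c\xrightarrow{a_c}P_c\xrightarrow{a'_c}\tau^{-1}c .$$
For $x\in\mathbb ZQ_0$, let $r_x$ be the sum of the paths of length two in $\mathbb ZQ$ from $x$ to $\tau^{-1}x$. The *regular Nakajima category* $\mathcal R_C$ is the path category of the enlarged quiver modulo the relations $r_c+a'_ca_c$ for $c\in C$ and $r_x$ for $x\notin C$. The *singular Nakajima category* $\mathcal S_C$ is its full subcategory on the frozen vertices.

Let $\mathcal E=\operatorname{gpr}(\mathcal S_C)$ be the Frobenius category of finitely generated Gorenstein projective $\mathcal S_C$-modules. Its stable category is $\mathcal D$; see (A) below. A *lift* of $F$ is an automorphism $E$ of the exact category $\mathcal E$ whose induced functor $\underline E$ on $\mathcal D$ is isomorphic to $F$. The *completed orbit category* $\mathcal O=\mathcal E\,\widehat{/}\,E$ has the same objects as $\mathcal E$, and
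$$\mathcal O(X,Y)=\prod_{n\in\mathbb Z}\mathcal E(X,E^nY),\qquad (gf)_n=\sum_{a+b=n}E^a(g_b)f_a .$$
We shall see that these sums are finite.

A Frobenius category is *stably 2-Calabi–Yau* if its stable category is Hom-finite with Serre functor $\Sigma^2$. The *ice quiver* of a basic cluster-tilting object $T$ is the quiver of $\operatorname{add}T$, with the projective summands frozen and the arrows between them deleted. We write
$$b_{uv}=\#\{u\to v\}-\#\{v\to u\}.$$
If the category has a cluster structure (see (C) below), it is called a *2-Calabi–Yau realization* of the geometric cluster algebra of this ice quiver [FK].

Let $\Phi_{\ge-1}$ consist of the positive roots and the negative simple roots of $\Delta$. Write $[\alpha:\alpha_j]$ for the coefficient of the simple root $\alpha_j$ in $\alpha$. Write $i\sim j$ if $i$ and $j$ are neighbours in $\Delta$, and fix signs $\varepsilon(i)=\pm1$ that are opposite on neighbours.

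**Theorem.** *Let $C$ be admissible, with $FC=C$. Then $F$ has a lift. For every lift $E$, the category $\mathcal O=\mathcal E\,\widehat{/}\,E$ has the following properties.*

1. *It is a Krull–Schmidt, stably 2-Calabi–Yau Frobenius category, and the projection $\mathcal E\to\mathcal O$ is exact.*
2. *It has a cluster structure.*
3. *There is a subset $\Phi_C\subseteq\Phi_{\ge-1}$, in bijection with $C/F$, and a cluster-tilting object $\bigoplus_{i\in\Delta_0}T_i\oplus\bigoplus_{\alpha\in\Phi_C}P_\alpha$, with projective summands $P_\alpha$, whose ice quiver is given by*
$$b_{ij}=\begin{cases}-\varepsilon(j)&\text{if } i\sim j,\\ 0&\text{otherwise,}\end{cases}\qquad\quad b_{\alpha j}=\varepsilon(j)\,[\alpha:\alpha_j]. \tag{$*$}$$

*Thus $\mathcal O$ is a 2-Calabi–Yau realization of a cluster algebra of type $\Delta$ with geometric coefficients. If $C=\mathbb ZQ_0$, then $\Phi_C=\Phi_{\ge-1}$ and this is the cluster algebra with universal coefficients.*

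### Previous work and what is new

This is the main theorem of Nájera Chávez [N2], with the seed made explicit for every $C$. The proof in [N2] is the only one I know. Scherotzke [S] studied Frobenius models given by ordinary orbit categories. Fan and Wu [FW] recently developed a general theory of exact dg orbit categories.

What is new here is the proof. It differs from [N2] in each of its three steps.

* **Frobenius structure.** In [N2] this comes from the main theorem of the companion paper [N1], Keller's theorem on triangulated hulls [K], and a dg lift of the equivalence $\underline{\mathcal E}\simeq\mathcal D$. We use none of these. We observe that an extension with indecomposable right end lifts to $\mathcal E$, and we induct on the number of summands.
* **Cluster structure.** Like [N2], we apply a theorem of [BIRS]. Its hypothesis, that there are no loops or 2-cycles, is not spelled out in [N2]. We verify it by comparing heights, for frozen and non-frozen vertices at once.
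* **Coefficients.** In [N2] these are identified using resolutions of simple modules, reflection functors and the piecewise-linear involutions $\tau_\pm$. We label the frozen vertices by dimension vectors relative to a slice adjacent to the initial one. Then $(*)$ follows from a dimension count and Gabriel's theorem.

## 2. Background

We quote four groups of results, all of which [N2] also uses. None of them concerns orbit categories of $\mathcal E$.

**(A) Keller–Scherotzke [KS, §5].** Let $C$ be admissible. Restriction is an equivalence $\operatorname{proj}\mathcal R_C\to\mathcal E$, under which the frozen vertices give the indecomposable projective-injectives. There is a triangle equivalence $\underline{\mathcal E}\simeq\mathcal D$ sending each non-frozen vertex to the corresponding indecomposable.

We therefore call the indecomposables of $\mathcal E$ *vertices*, compute morphisms between them in $\mathcal R_C$, and identify $\underline{\mathcal E}$ with $\mathcal D$.

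**(B) Dynkin quivers [H], [BMRRT, §§1–3].**

* The meshes of $\mathbb ZQ$ give the Auslander–Reiten triangles, and $\mathcal D(z,\Sigma x)$ is dual to $\mathcal D(x,\tau z)$.
* The orbit category $\mathcal C_Q=\mathcal D/F$ is Hom-finite with Serre functor $\Sigma^2$. Here $\Sigma$ is induced from $\mathcal D$ by the isomorphism $F\Sigma\cong\Sigma F$ belonging to the triangle functor $F$. We do not use that $\mathcal C_Q$ is triangulated.
* A *slice* is a connected full subquiver of $\mathbb ZQ$ meeting each $\tau$-orbit once. Its vertices $V_i$ become the indecomposable projective modules under a triangle equivalence $\mathcal D\simeq D^b(\operatorname{mod}H)$, where $H$ is the path algebra of an orientation of $\Delta$. Their sum is cluster-tilting in $\mathcal C_Q$. The indecomposable $H$-modules and the objects $\Sigma V_i$ form a set of representatives of the $F$-orbits in $\mathbb ZQ_0$. By Gabriel's theorem, dimension vectors give a bijection from the indecomposable $H$-modules to the positive roots.

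**(C) Cluster structures [IY], [BIRS, §II.1, in particular Theorem II.1.6].** Consider a Krull–Schmidt, stably 2-Calabi–Yau Frobenius category with finitely many indecomposables. Only the stable category needs to be Hom-finite. The basic cluster-tilting objects are those of the stable category with all indecomposable projectives added.

Let $\overline T\oplus x$ be such an object, with $x$ indecomposable and non-projective. There is a unique indecomposable $x^*\not\cong x$ such that $\overline T\oplus x^*$ is cluster-tilting. There are non-split *exchange conflations*
$$0\to x^*\to B\to x\to0,\qquad 0\to x\to B'\to x^*\to0,$$
whose maps are minimal left and right $\operatorname{add}\overline T$-approximations.

Suppose that a cluster-tilting object exists and that no ice quiver has a loop or a 2-cycle. Then replacing $x$ by $x^*$ mutates the ice quiver at $x$. These properties together constitute a *cluster structure*.

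**(D) Fomin–Zelevinsky [FZ, Theorem 12.4].** The geometric cluster algebra with extended exchange matrix $(*)$, where $\alpha$ runs over all of $\Phi_{\ge-1}$, has universal coefficients.

## 3. Heights and lifts

Since $\Delta$ is a tree, there is a *height function* $\ell:\mathbb ZQ_0\to\mathbb Z$ that increases by $1$ along each arrow and satisfies $\ell(\tau x)=\ell(x)-2$. Put $\ell(P_c)=\ell(c)+1$. There are finitely many vertices of each height. So $\mathcal E$ is Hom-finite, and for distinct vertices $u,v$ we have
$$\mathcal E(u,u)=k,\qquad\quad \mathcal E(u,v)\ne0\ \Longrightarrow\ \ell(u)<\ell(v). \tag{1}$$

The permutation $F$ of $\mathbb ZQ_0$ preserves arrows and commutes with $\tau$. It therefore changes all heights by the same integer $N$. The proof rests on the following inequality for vertices $x,z$:
$$\operatorname{Ext}^1_{\mathcal E}(z,x)\neq0\ \Longrightarrow\ 0<\ell(z)-\ell(x)<N. \tag{2}$$
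Indeed, $x$ and $z$ are then non-frozen, and both $\mathcal D(z,\Sigma x)=\mathcal D(z,F\tau x)$ and its dual $\mathcal D(x,\tau z)$ are nonzero. By (1), $\ell(z)\le\ell(x)+N-2$ and $\ell(x)\le\ell(z)-2$. Taking $x=\tau z$ also shows that $N>2$.

**Lemma 1.** *The functor $F$ has a lift. Every lift $E$ raises the height of every vertex by $N$, and $\underline E\cong F$ as triangle functors.*

*Proof.* The indecomposables of $\underline{\mathcal E}$ form the mesh category of $\mathbb ZQ$, with relations $r_x$. Up to isomorphism, $F$ is an automorphism of this category. It sends each arrow $x\to y$ to a nonzero multiple of the arrow $Fx\to Fy$. The same rule defines an automorphism $\theta$ of the path category, preserving the mesh ideal.

The part of this ideal from $x$ to $\tau^{-1}x$ is $kr_x$. Hence $\theta(r_x)=\mu_xr_{Fx}$ for some $\mu_x\in k^\times$. The rules
$$\theta(P_c)=P_{Fc},\qquad \theta(a_c)=a_{Fc},\qquad\theta(a'_c)=\mu_c\,a'_{Fc}$$
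then give an automorphism of $\mathcal R_C$ preserving $\mathcal S_C$. The functor $M\mapsto M\circ\theta^{-1}$ is an exact automorphism of $\mathcal E$. It acts on $\mathcal R_C\subset\mathcal E$ as $\theta$, up to isomorphism, so it is a lift.

Now let $E$ be any lift. Then $Ex\cong Fx$ for non-frozen $x$. Also $EP_c\cong P_{Fc}$, because $P_c$ is the only frozen vertex receiving an irreducible morphism from $c$. So $E$ raises heights by $N$.

It remains to make the isomorphism $\underline E\cong F$ compatible with $\Sigma$. In type $A_1$, the quiver $\mathbb ZQ$ has no arrows and its vertices form one free $\Sigma$-orbit. We simply rescale the isomorphism successively along that orbit.

In the other types, use the isomorphism to identify the two functors. We obtain two isomorphisms $\eta,\eta':F\Sigma\to\Sigma F$, each making $F$ a triangle functor. At each vertex they differ by a scalar. By naturality and the connectedness of $\mathbb ZQ$, we have $\eta'=\lambda\eta$ for a single scalar $\lambda$.

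A leaf of $\Delta$ gives an Auslander–Reiten triangle $x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}\Sigma x$ with $y$ indecomposable. Both $(Ff,Fg,\eta_xFh)$ and $(Ff,Fg,\lambda\eta_xFh)$ are triangles. The identities of $Fx$ and $Fy$ extend to a morphism between them, whose third component is a scalar. This scalar is $1$ because $g\ne0$, and then $\lambda=1$ because $h\ne0$. ∎

Fix a lift $E$. By (2), for any two vertices $x,z$,
$$\operatorname{Ext}^1_{\mathcal E}(z,E^nx)\ne0\quad\text{for at most one } n. \tag{3}$$
Replacing $x$ by $\Sigma^{-1}x$ gives the same statement for $\underline{\mathcal E}(z,E^nx)$. Compare [BMRRT, Proposition 1.5].

## 4. The Frobenius structure

By (1), $\mathcal E(X,E^nY)=0$ for $n\ll0$, so composition in $\mathcal O$ is defined. For a vertex $u$, the ring
$$\mathcal O(u,u)=k\times\prod_{n>0}\mathcal E(u,E^nu)$$
is local, since a geometric series inverts every element with nonzero constant term. Hence $\mathcal O$ is Krull–Schmidt.

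We have $X\cong EX$ in $\mathcal O$. Conversely, suppose that $f:u\to v$ is an isomorphism of vertices in $\mathcal O$, with inverse $g$. Some $E^n(g_{-n})f_n\in\mathcal E(u,u)=k$ is nonzero, so $u\cong E^nv$ in $\mathcal E$. Thus the indecomposables of $\mathcal O$ correspond to the $E$-orbits of vertices, of which there are finitely many.

As in [N1], we embed $\mathcal O$ in a module category. Let $P$ be the sum of one frozen vertex from each orbit. Put $\Lambda=\mathcal O(P,P)$ and
$$\widehat X=\mathcal O(P,X)=\prod_n\mathcal E(P,E^nX)\in\operatorname{Mod}\Lambda .$$
As a functor on $\mathcal E$, this is exact. It preserves projectives, because every projective of $\mathcal E$ lies in $\operatorname{add}P$ when viewed in $\mathcal O$.

So a projective resolution $R_\bullet$ of $Z$ in $\mathcal E$ gives a projective resolution $\widehat R_\bullet$ of $\widehat Z$. By Yoneda's lemma,
$$\operatorname{Hom}_\Lambda(\widehat R_\bullet,\widehat X)=\mathcal O(R_\bullet,X)=\prod_n\mathcal E(R_\bullet,E^nX).$$
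Taking cohomology gives
$$\operatorname{Ext}^i_\Lambda(\widehat Z,\widehat X)=\prod_n\operatorname{Ext}^i_{\mathcal E}(Z,E^nX). \tag{4}$$
The inclusion of the factor $n=0$ is the map induced by the exact functor $X\mapsto\widehat X$. For $i=0$, formula (4) says that $\mathcal O\to\operatorname{Mod}\Lambda$ is fully faithful.

**Lemma 2.** *Let $z$ be a vertex and $X\in\mathcal E$. Every exact sequence of $\Lambda$-modules $0\to\widehat X\to M\to\widehat z\to0$ is isomorphic to the image of a conflation $0\to X'\to Y\to z\to0$ of $\mathcal E$. Here $X'$ is obtained from $X$ by applying a suitable power of $E$ to each indecomposable summand.*

*Proof.* Write $X=\bigoplus_s x_s$ with each $x_s$ a vertex. By (3), we can choose $n_s$ such that $\operatorname{Ext}^1_{\mathcal E}(z,E^nx_s)=0$ for $n\ne n_s$. Put $X'=\bigoplus_sE^{n_s}x_s$. Then $\widehat{X'}\cong\widehat X$, and (4) reduces to $\operatorname{Ext}^1_\Lambda(\widehat z,\widehat{X'})=\operatorname{Ext}^1_{\mathcal E}(z,X')$. ∎

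**Lemma 3.** *The essential image of $\mathcal O$ in $\operatorname{Mod}\Lambda$ is closed under extensions.*

*Proof.* Let $0\to\widehat X\to M\to\widehat Z\to0$ be exact. We induct on the number of indecomposable summands of $Z$; the case $Z=0$ is trivial. Write $Z=Z'\oplus z$ with $z$ a vertex, and let $M'\subseteq M$ be the preimage of $\widehat{Z'}$. By induction, $M'$ lies in the essential image. Now apply Lemma 2 to $0\to M'\to M\to\widehat z\to0$. ∎

**Proof of part 1.** By Lemma 3, $\mathcal O$ inherits an exact structure from $\operatorname{Mod}\Lambda$, and $\mathcal E\to\mathcal O$ is exact. By (4), the objects of $\operatorname{add}P$ are projective and injective in $\mathcal O$. Every object $X$ has a deflation from such an object and an inflation $X\to I_X$ into one, since this is already true in $\mathcal E$. So $\mathcal O$ is Frobenius, with projectives $\operatorname{add}P$.

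A morphism $f:X\to Y$ of $\mathcal O$ factors through a projective if and only if it factors through $X\to I_X$. This happens if and only if each $f_n$ does. Hence
$$\underline{\mathcal O}(X,Y)=\prod_n\underline{\mathcal E}(X,E^nY), \tag{5}$$
and by (3) only finitely many factors are nonzero. That is, $\underline{\mathcal O}=\mathcal D/\underline E$.

The suspension of $f$ is computed by extending each $f_n$ to a morphism $I_X\to E^nI_Y$ and passing to cokernels. So the suspension of $\underline{\mathcal O}$ is the one induced from $\mathcal D$ by the canonical isomorphism $\underline E\Sigma\cong\Sigma\underline E$. Lemma 1 now gives an equivalence $\underline{\mathcal O}\simeq\mathcal C_Q$ that is the identity on objects and commutes with $\Sigma$. By (B), $\mathcal O$ is stably 2-Calabi–Yau. ∎

By (B) and (C), it also follows that *the sum of $P$ and the vertices of any slice is cluster-tilting in $\mathcal O$.*

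## 5. No loops or 2-cycles

**Lemma 4.** *Let $0\to x\to Y\to z\to0$ be a non-split conflation of $\mathcal E$ whose ends are vertices. Every indecomposable summand $u$ of $Y$ satisfies $\ell(x)<\ell(u)<\ell(z)$.*

*Proof.* The components $x\to u$ and $u\to z$ are not invertible, since the conflation does not split. If $u\to z$ were zero, the inclusion $u\to Y$ would factor through $x$. Then $x\to u$ would be a split epimorphism, hence invertible. So $u\to z$ is nonzero, and dually so is $x\to u$. Apply (1). ∎

**Proof of part 2.** Let $\overline T\oplus x$ be a basic cluster-tilting object of $\mathcal O$, with $x$ a non-frozen vertex. An ice quiver has no arrows between frozen vertices. By (C), it therefore suffices to exclude loops and 2-cycles through $x$.

By (3) and (5), $\underline{\mathcal O}(x,x)=k$. So every non-invertible endomorphism of $x$ factors through $\operatorname{add}P\subseteq\operatorname{add}\overline T$, and there is no loop at $x$. Consequently the arrows into $x$ and out of $x$ are counted by the indecomposable summands of the middle terms $B$ and $B'$ of the exchange conflations. We must show that $B$ and $B'$ have no common summand in $\mathcal O$.

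Apply Lemma 2 twice. Up to isomorphism in $\mathcal O$, the exchange conflations are non-split conflations of $\mathcal E$ of the form
$$0\to y\to B\to x\to0,\qquad 0\to E^{-n}x\to B'\to y\to0,$$
where $y$ is a vertex representing $x^*$. Adding the two instances of (2) gives $0<nN<2N$, so $n=1$. By Lemma 4, indecomposable summands $u$ of $B$ and $u'$ of $B'$ satisfy
$$\ell(x)-N<\ell(u')<\ell(y)<\ell(u)<\ell(x).$$
Thus $0<\ell(u)-\ell(u')<N$, and $u$ and $u'$ lie in different $E$-orbits. ∎

## 6. The initial seed

Write $[Y:u]$ for the multiplicity of an indecomposable $u$ as a summand of $Y$.

**Lemma 5.** *Let $0\to x\to Y\to z\to0$ be a conflation of $\mathcal E$ whose ends are non-frozen vertices. For every $c\in C$,*
$$[Y:P_c]=\dim\operatorname{coker}\bigl(\mathcal D(Y,c)\to\mathcal D(x,c)\bigr).$$

*Proof.* The only arrow ending at $P_c$ is $a_c$, and no defining relation ends at $P_c$. So composition with $a_c$ is a bijection $\mathcal E(u,c)\to\mathcal E(u,P_c)$ for every vertex $u\ne P_c$. For $u=P_c$ these two spaces are $0$ and $k$. Hence, for all $M\in\mathcal E$,
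$$\dim\mathcal E(M,P_c)=\dim\mathcal E(M,c)+[M:P_c].$$
Since $\mathcal E(-,P_c)$ is exact, it follows that
$$[Y:P_c]=\dim\mathcal E(x,c)-\dim\mathcal E(Y,c)+\dim\mathcal E(z,c).$$
By left exactness, this is the dimension of the cokernel of $\mathcal E(Y,c)\to\mathcal E(x,c)$. A morphism $x\to c$ that factors through an injective extends to $Y$, so the cokernel may be computed in $\mathcal D$. ∎

Put $P_c=0$ for $c\notin C$, and let $x\in\mathbb ZQ_0$. Realize the Auslander–Reiten triangle ending at $x$, and the triangle $x\to0\to\Sigma x\to\Sigma x$, by conflations of $\mathcal E$ with the same end vertices. For the first triangle, the cokernel in Lemma 5 is $k$ if $c=\tau x$ and $0$ otherwise. For the second it is $\mathcal D(x,c)$. So the conflations are
$$0\to\tau x\to P_{\tau x}\oplus\bigoplus_{y\to x\text{ in }\mathbb ZQ}y\to x\to0,\qquad
0\to x\to\bigoplus_{c}P_c^{\,\dim\mathcal D(x,c)}\to\Sigma x\to0. \tag{6}$$
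Compare [KS, §3]. Note that $\Sigma x=F\tau x$ is isomorphic to $\tau x$ in $\mathcal O$.

**Proof of part 3.** The $\tau$-orbits of $\mathbb ZQ$ are indexed by the vertices of $\Delta$. Add a constant to $\ell$ so that the $i$-th orbit has odd heights exactly when $\varepsilon(i)=1$. In that orbit, let $V_i$ be the vertex of height $0$ or $1$, and let $T_i$ be the vertex of height $-1$ or $0$. Thus
$$T_i=\tau V_i\ \text{ if }\varepsilon(i)=1,\qquad\quad T_i=V_i\ \text{ if }\varepsilon(i)=-1 .$$
Both families are slices. In particular, $T=P\oplus\bigoplus_iT_i$ is a basic cluster-tilting object of $\mathcal O$. The immediate predecessors of $V_j$ in $\mathbb ZQ$ are the $T_i$ with $i\sim j$.

Regard the $V_i$ as the indecomposable projective $H$-modules, as in (B). Label the $F$-orbit of an indecomposable $H$-module by its dimension vector. Label the orbit of $\Sigma V_i$, which contains $\tau V_i$, by $-\alpha_i$. This identifies $\mathbb ZQ_0/F$ with $\Phi_{\ge-1}$, and $C/F$ with a subset $\Phi_C$. Write $P_\alpha$ for the object $P_c$ of $\mathcal O$, where $c$ has label $\alpha$. In particular $P_\alpha=0$ for $\alpha\notin\Phi_C$.

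The space $\mathcal D(V_j,c)$ vanishes unless $c$ is an $H$-module. If $c$ is the module with dimension vector $\alpha$, it has dimension $[\alpha:\alpha_j]$. So for $x=V_j$, the conflations (6) become, in $\mathcal O$,
$$0\to\tau V_j\to A_j\to V_j\to0,\qquad A_j=P_{-\alpha_j}\oplus\bigoplus_{i\sim j}T_i,$$
$$0\to V_j\to A'_j\to\tau V_j\to0,\qquad A'_j=\bigoplus_{\alpha>0}P_\alpha^{\,[\alpha:\alpha_j]}.$$

These are the exchange conflations of $T$ at $T_j$. To see this, write $T=\overline T\oplus T_j$. Both middle terms lie in $\operatorname{add}\overline T$, so neither conflation splits. Each of $V_j$ and $\tau V_j$ completes $\{T_i\}_{i\neq j}$ to a slice, so neither has extensions with $\overline T$ in either direction. Hence all four maps are $\operatorname{add}\overline T$-approximations. They are minimal because the conflations are non-split with indecomposable ends.

The conflation ending at $T_j$ is the second one if $\varepsilon(j)=1$ and the first one if $\varepsilon(j)=-1$. Therefore
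$$b_{uj}=\varepsilon(j)\bigl([A'_j:u]-[A_j:u]\bigr)$$
for every indecomposable summand $u$ of $T$. This is exactly $(*)$.

The non-frozen part of this ice quiver is an orientation of $\Delta$, so the cluster algebra has type $\Delta$. If $C=\mathbb ZQ_0$, then $\Phi_C=\Phi_{\ge-1}$, and the coefficients are universal by (D). This completes the proof of the theorem. ∎

**Remark.** We only needed an equivalence $\underline{\mathcal O}\simeq\mathcal C_Q$ commuting with $\Sigma$. A triangle equivalence also follows. By the theorem, $\underline{\mathcal O}$ is an algebraic 2-Calabi–Yau category with a cluster-tilting object whose quiver is an orientation of $\Delta$. By Keller and Reiten [KR], such a category is triangle equivalent to $\mathcal C_Q$.
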